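\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1_\Gamma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The Cauchy--Born rule for moving crystals with free surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The long-wave motions of a finite crystal are expected to obey nonlinear elastodynamics, with the Cauchy--Born stored energy and a traction-free boundary. Existing derivations from Newton's equations concern periodic or infinite crystals, or crystals whose boundary atoms are moved in a prescribed way. We treat free crystals of arbitrary smooth shape in two and three dimensions, allowing many-body forces of finite range and relaxation of the surface. For well-prepared data we prove convergence, at the rate $\eps^{1/2}$ in the lattice spacing $\eps$, for as long as the continuum solution is smooth and the atoms remain uniformly linearly stable. If the strains are below a threshold independent of $\eps$, a stable crystal remains stable, whatever the size of the rotations. The hypotheses are verified for triangular and face-centered cubic clusters of every smooth shape and a class of pair potentials. The error analysis couples a hyperbolic estimate for time derivatives to an elliptic estimate in discrete Morrey norms.
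\end{abstract}

\maketitle
\tableofcontents

\part{General introduction and main results}

To establish the status of nonlinear elasticity with respect to atomistic models is one of the problems posed by Ball \cite{Ba}. For crystals the expected answer is the Cauchy--Born rule, which computes the stored energy by deforming the lattice homogeneously. Smooth solutions of the resulting equations of motion have been shown to approximate solutions of Newton's equations by E and Ming \cite{EM2} for periodic crystals, by Ortner and Theil \cite{OT} for the infinite lattice, and by Braun \cite{Br} for bounded crystals in which all atoms of a boundary layer have prescribed positions. Static counterparts are proved in \cite{EM1,OT,BS}.

None of these crystals has a free surface. For free surfaces there are variational results, for example on linear elasticity \cite{Sc} and on surface energies \cite{Th}, and a derivation of plate dynamics from thin lattices \cite{BuS}. To our knowledge it has remained open whether a finite, freely moving cluster of atoms obeys the traction problem of nonlinear elastodynamics. We answer this question for well-prepared motions of bodies of any smooth shape.

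We now describe the model. Let $d\in\{2,3\}$ and let $\Omega\subset\R^d$ be bounded, connected, open and smooth. Let $L$ be a lattice with basis $b_1,\dots,b_d$ and cell volume one, and let $\cR=-\cR\subset L\setminus0$ be a finite set containing the basis. The atoms are labeled by a set $\Lambda=\Lambda_\eps\subset\eps L$. A \emph{bond} is a pair $x,\,x+\eps\rho\in\Lambda$ with $\rho\in\cR$. For $v:\Lambda\to\R^d$ set
\[
D_\rho v(x)=\frac{v(x+\eps\rho)-v(x)}{\eps}\quad\text{if }x+\eps\rho\in\Lambda,\qquad D_\rho v(x)=0\quad\text{otherwise},
\]
and $Dv=(D_\rho v)_{\rho\in\cR}$. Matrices act on $(\R^d)^\cR$ componentwise, and $\iota:=(\rho)_{\rho\in\cR}$. Given site potentials $V_x$ on $(\R^d)^\cR$, the energy is $E(z)=\eps^d\sum_{x\in\Lambda}V_x(Dz(x))$. Newton's equations with body force $f$ are
\begin{equation}\label{N}
\eps^d\partial_t^2y^\eps(t,x)=-\frac{\partial E}{\partial z(x)}(y^\eps(t))+\eps^df(t,x),\qquad x\in\Lambda .
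\end{equation}
No atom is constrained. If $V$ is the bulk site potential, the Cauchy--Born energy is $W(F)=V(F\iota)$, and the continuum problem is
\begin{equation}\label{C}
\partial_t^2y-\operatorname{div}DW(\nabla y)=f\ \text{ in }\Omega,\qquad DW(\nabla y)\,n=0\ \text{ on }\partial\Omega .
\end{equation}
For local existence for \eqref{C} see \cite{SN}. We always extend $y$ and $f$ smoothly to $\R^d$, so that they can be evaluated at the atoms.

\begin{ass}\label{A}
There is a constant $K$ such that the following hold for all small $\eps$.

(a) Every atom is within $K\eps$ of $\Omega$. Every $x\in\eps L\cap\Omega$ with $\dist(x,\partial\Omega)>K\eps$ is an atom, has all its bonds, and has $V_x=V$.

(b) Any two atoms $x,x'$ are joined by a chain of at most $K|x-x'|/\eps$ bonds.

(c) The $V_x$ are smooth, and their derivatives of orders $1,\dots,8$ are bounded by $K$.
\end{ass}

Singular potentials are brought to the form (c) by cutting them off away from the configurations of interest. As in the works cited above, the list of neighbors is fixed and self-contact is ignored.

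We write $(u,v)=\eps^d\sum_{\Lambda}u\cdot v$, $\|v\|^2=(v,v)$, $\|v\|_1=\|v\|+\|Dv\|$ and $\|v\|_\infty=\max|v|$. We also use the Morrey norms
\begin{equation}\label{morrey}
|h|_\alpha=\sup_{x_0\in\Lambda,\ \eps\le r\le1}r^\alpha\av{h}_{x_0,r},\qquad
\av{h}_{x_0,r}^2=\frac{\eps^d}{r^d}\sum_{x\in\Lambda\cap B(x_0,r)}|h(x)|^2 .
\end{equation}
A bounded function supported within $O(\eps)$ of $\partial\Omega$ has $|h|_{1/2}=O(\eps^{1/2})$. A configuration $z$ is called \emph{$K_1$-stable} if
\begin{equation}\label{stable}
E''(z)[v,v]\ge K_1^{-1}\|Dv\|^2-K_1\|v\|^2\quad\text{for all }v.
\end{equation}

Our first result imposes no smallness on the deformation. It says that for prepared data the Cauchy--Born approximation of a smooth motion can break down only through a loss of uniform stability.

\begin{thm}\label{T1}
Suppose Assumption \ref{A} holds, let $y$ be a smooth solution of \eqref{C} on $[0,T]$, and let $K_1\ge1$. There are $\eps_0,c,C>0$ with the following property. Let $\eps\le\eps_0$, and let $y^\eps$ be a solution of \eqref{N} that is $K_1$-stable at each time in $[0,T_\eps]\subset[0,T]$. Suppose that at $t=0$ the error $w=y^\eps-y$ satisfies
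\begin{equation}\label{prep}
\cE:=\sum_{j=0}^4\|\partial_t^jw\|_1+\|\partial_t^5w\|\le K_1\eps^{1/2},\qquad |Dw|_{1/4}\le K_1\eps^{1/4}.
\end{equation}

(a) On $[0,T_\eps]$ the bounds \eqref{prep} hold with $C$ in place of $K_1$, and $\|\partial_t^jDy^\eps\|_\infty\le C$ for $j\le2$.

(b) Let $z$ be another solution of \eqref{N}, and put $q=\|z-y^\eps\|_1+\|\partial_t(z-y^\eps)\|$. If $q(0)\le c\,\eps^{d/2}$, then $q(t)\le Cq(0)$ on $[0,T_\eps]$.
\end{thm}

The perfect lattice is usually not an equilibrium of a finite cluster, because atoms near the surface miss some of their neighbors. We therefore describe the crystal at rest by a \emph{relaxed state}, which may differ from the lattice by order one in the bonds near the surface.

\begin{ass}\label{B}
(a) $V_x(Qg)=V_x(g)$ for all $Q\in SO(d)$, and $DW(I)=0$.

(b) There is a $K$-stable configuration $y_*=\id+u_*$ with $E'(y_*)=0$ and $\|u_*\|_\infty+|Du_*|_{1/2}\le K\eps^{1/2}$.
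\end{ass}

If $y=\id$ and $f=0$ for $t\le0$, the solution of \eqref{N} starting from rest at $y_*$ satisfies \eqref{prep}. So Theorem \ref{T1} applies to a relaxed crystal set in motion by a smooth force. The next result shows that at small strains both hypotheses on $y^\eps$ in that theorem can be met on the whole time interval.

\begin{thm}\label{T2}
Suppose Assumptions \ref{A} and \ref{B} hold. There are $\delta_0,C_0>0$, depending only on $\Omega,L,\cR,K$, with the following property. Let $y$ be a smooth solution of \eqref{C} on $[-t_0,T]$, $t_0>0$, with
\[
\dist(\nabla y,SO(d))\le\delta\le\delta_0\quad\text{on }[-t_0,T]\times\overline\Omega,
\]
and let $Q(t,x)$ be the rotation nearest to $\nabla y(t,x)$. Then for small $\eps$ there is a solution $y^\eps$ of \eqref{N} on $[0,T]$ that satisfies the hypotheses of Theorem \ref{T1} with $T_\eps=T$ and $K_1$ independent of $\eps$. In particular
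\begin{equation}\label{conv}
\|y^\eps-y\|_1+\|\partial_t(y^\eps-y)\|_1\le C\eps^{1/2}\quad\text{on }[0,T].
\end{equation}
Moreover $\|Dy^\eps-QDy_*\|_\infty\le C_0\delta+C\eps^{1/4}$. If $y=\id$ and $f=0$ for $t\le0$, then $y^\eps$ is the solution starting from rest at $y_*$.
\end{thm}

Finally we verify the assumptions for close-packed crystals. Let $L$ be the triangular or the face-centered cubic lattice, with nearest-neighbor distance $l$, and let $\cR=\{\rho\in L:0<|\rho|\le l_{\max}\}$ for some $l_{\max}\ge l$. The nearest-neighbor bonds are the edges of a tiling of $\R^d$, by triangles or by tetrahedra and octahedra. Scale the tiling by $\eps$, and let $\Lambda_\eps$ be the set of vertices of the tiles that meet $\Omega$. Take $\phi_1,\phi_2\in C_c^\infty(0,\infty)$, where $\phi_1'(l)=0<\phi_1''(l)$ and $\phi_1$ vanishes near the other lattice distances. Put
\begin{equation}\label{pair}
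V_x(g)=\frac12\sum_{\rho\in\cR,\ x+\eps\rho\in\Lambda}(\phi_1+\lambda\phi_2)(a|g_\rho|).
\end{equation}
The parameter $a$ is the dilation of the lattice at which the bulk is free of stress.

\begin{thm}\label{T3}
For each $\Omega$ there is $\lambda_0>0$ such that, for $|\lambda|\le\lambda_0$ and a suitable $a=1+O(\lambda)$, these clusters satisfy Assumptions \ref{A} and \ref{B}.
\end{thm}

The dynamical results cited above use an approximate solution whose error is $o(\eps^{d/2})$ in the energy norm. The inequality $\|Dw\|_\infty\le\eps^{-d/2}\|Dw\|$ then controls the nonlinear terms. At a free surface the consistency estimate gives only $O(\eps^{1/2})$ in the energy norm, and only $O(1)$ on individual bonds. Correctors of high order are not available, since the staircase that approximates a curved boundary is not periodic; compare \cite{GM}.

We adapt the error analysis devised by Wheeler and Williams \cite{WW} for Rayleigh wavetrains in the traction problem, which builds on Gu\`es \cite{Gu} and on Shibata and Nakamura \cite{SN}. In \cite{WW} the time-differentiated error problem is estimated as a hyperbolic problem, and the error problem is also read as an elliptic one in order to recover what the hyperbolic estimate loses. A continuous induction then closes because the Gronwall constant does not depend on the assumed bound.

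Here we use the elliptic problem to recover the factor $\eps^{-d/2}$. The bound $|Dw|_{1/4}=O(\eps^{1/4})$ is weak enough to admit a surface layer of unit size, and strong enough to bound every bond. The inertial terms contribute only $O(\eps^{1/2})$ to this norm, so the assumed energy bound drops out of the Gronwall constant. The Morrey estimate itself is proved by the compactness method of Avellaneda and Lin \cite{AL}; see \cite{KP} for a use of that method at rough boundaries.

\begin{rem}
Theorem \ref{T1} does not say when stability is lost at large strains. We do not treat corners, forces of infinite range, or thermal initial data. The exponent in \eqref{conv} cannot be improved when $\|Du_*\|$ is of exact order $\eps^{1/2}$, as the state of rest already shows.
\end{rem}

\subsection*{Organization of the paper}
Part \ref{p2} contains the error analysis, for an arbitrary approximate solution whose residual has the size of a surface layer. It uses only Assumption \ref{A}. In part \ref{p3} we estimate the residuals of two approximate solutions and deduce Theorems \ref{T1} and \ref{T2}. Part \ref{p4} proves Theorem \ref{T3}.

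\begin{rem}
Constants never depend on $\eps$, which is always taken small. Unless stated otherwise, constants implied by $\lesssim$ depend only on $\Omega,L,\cR,K$ and on the exponent of the Morrey norm in use.
\end{rem}

\part{Exact solutions near approximate ones}\label{p2}

\section{Introduction}

Let $y$ be a smooth function on $[0,T]\times\R^d$. In this part we study the error problem
\begin{equation}\label{H}
(\partial_t^2w,v)+\big(V_x'(Dy+Dw)-V_x'(Dy),Dv\big)=\ell(t)v\quad\text{for all }v:\Lambda\to\R^d,
\end{equation}
where $\ell(t)$ is a linear functional depending smoothly on $t$. For nonnegative functions $h,g$ on $\Lambda$ we write
\[
\ell\prec(h,g)\quad\text{if}\quad|\ell v|\le(h,|Dv|)+(g,|v|)\ \text{ for all }v.
\]

\begin{ass}\label{R}
There is a function $\mu\ge0$ on $\Lambda$ with $|\mu|_{1/2}\le K_1\eps^{1/2}$ such that $\partial_t^j\ell\prec(\mu,\mu)$ for $j\le5$.
\end{ass}

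Set $w_j=\partial_t^jw$ and $B=V_x''(Dy+Dw)$. Differentiating \eqref{H} $j\ge1$ times gives
\begin{equation}\label{Hj}
(w_{j+2},v)+(BDw_j+N_j,Dv)=(\partial_t^j\ell)v,
\end{equation}
where $N_j=\partial_t^j[V_x'(Dy+Dw)-V_x'(Dy)]-BDw_j$. We shall regard \eqref{Hj} as an elliptic problem for $w_j$ when $j=1,2$, and as a hyperbolic problem when $j=4$.

\section{Norms and basic estimates}

\begin{notation}
For $\eps\le R\le1$, let $|h|_{\alpha,R}$ be defined as in \eqref{morrey}, with the supremum restricted to $r\ge R$. Let $\Gamma$ be the set of atoms within $C_\Gamma\eps$ of $\partial\Omega$, where $C_\Gamma\ge K$ is a fixed constant, large enough for Lemma \ref{cons}. We often omit the center $x_0$ from $\av{h}_{x_0,r}$.
\end{notation}

The following inequalities are immediate, for $0<\alpha\le\frac12\le\beta$:
\begin{equation}\label{basic}
\begin{gathered}
\|h\|\lesssim|h|_{\alpha,R},\qquad \|h\|_\infty\le\eps^{-\alpha}|h|_\alpha,\qquad |h|_\alpha\le(R/\eps)^{d/2}|h|_{\alpha,R},\\
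|h|_{\alpha,R}\le R^{\alpha-1/2}|h|_{1/2},\qquad |h|_{\beta,R}\le|h|_{1/2},\qquad|\one|_{1/2}\lesssim\eps^{1/2}.
\end{gathered}
\end{equation}

We next extend and interpolate lattice functions. For $z$ in a fixed neighborhood of $\overline\Omega$, let $z^\flat=z$ if $z\in\overline\Omega$, and otherwise let $z^\flat$ be the reflection of $z$ in $\partial\Omega$ along the normal. For $z\in\eps L$ in this neighborhood, let $\pi(z)=z$ if $z\in\Lambda$, and otherwise let $\pi(z)$ be an atom nearest to $z^\flat$. Then $|\pi(z)-z^\flat|\lesssim\eps$. Put $\bar v=v\circ\pi$, and let $\tilde v$ be the multilinear interpolant of $\bar v$ on the cells of $\eps L$. It is defined on a fixed smooth connected neighborhood $\Omega'$ of $\overline\Omega$.

\begin{lem}\label{interp}
There are $C,r_0>0$ such that
\begin{equation}\label{loc}
\|\nabla\tilde v\|_{L^2(B(x_0,r))}\lesssim r^{d/2}\av{Dv}_{x_0,Cr}\qquad(x_0\in\Lambda,\ \eps\le r\le r_0).
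\end{equation}
Moreover $\min_{c\in\R^d}\|v-c\|\lesssim\|Dv\|$, and for $0<\alpha<1$
\begin{equation}\label{sob}
|v|_{1/2}\lesssim\|v\|_1,\qquad\|v\|_\infty\lesssim|Dv|_\alpha+\|v\|.
\end{equation}
\end{lem}

\begin{proof}
By Assumption \ref{A}(b), on a cell with vertex $z$ we can bound $|\nabla\tilde v|$ by a constant times the maximum of $|Dv|$ over the atoms within $O(\eps)$ of $z^\flat$. The reflection is bi-Lipschitz on each side of $\partial\Omega$. This gives \eqref{loc}, as well as $\|\nabla\tilde v\|_{L^2(\Omega')}\lesssim\|Dv\|$ and $\|\tilde v\|_{L^2(\Omega')}\lesssim\|v\|$.

Conversely, for $p=2,6$, the quantity $\eps^d|v(x)|^p$ is bounded by a constant times the integral of $|\tilde v|^p$ over a cell with vertex $x$. The remaining claims therefore follow from three classical facts applied to $\tilde v$: Poincar\'e's inequality; the embedding $H^1\subset L^6$ together with H\"older's inequality, since $d/6\le1/2$; and Morrey's Dirichlet growth theorem.
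\end{proof}

\begin{lem}[Consistency]\label{cons}
Let $s=(s_\rho)_{\rho\in\cR}$ and $p$ be Lipschitz fields near $\overline\Omega$, and put $S=\sum_\rho s_\rho\otimes\rho$. Then
\begin{align*}
\Big|(s,Dv)-\int_\Omega S:\nabla\tilde v\Big|&\le(h,|Dv|),& h&\lesssim\|s\|_\infty\one+\eps\|\nabla s\|_\infty,\\
\Big|(p,v)-\int_\Omega p\cdot\tilde v\Big|&\le(g,|v|),& g&\lesssim\|p\|_\infty\one+\eps\|\nabla p\|_\infty .
\end{align*}
The suprema are taken within $O(\eps)$ of $\Omega$, and $h$ is supported within $O(\eps)$ of the support of $s$.
\end{lem}

\begin{proof}
We write both terms in the first line as linear combinations of the differences $D_{b_i}\bar v(z)$. For $\rho=\sum\rho^ib_i$, expand $D_\rho v(x)$ along a fixed lattice path with $|\rho^i|$ steps in the direction $\pm b_i$. For the integral, use
\[
S:\nabla\tilde v=\sum_i\Big(\sum_\rho\rho^is_\rho\Big)\cdot\partial_{b_i}\tilde v .
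\]
Here $\partial_{b_i}\tilde v$ is a combination of the $D_{b_i}\bar v(z)$ with nonnegative weights, each supported within $O(\eps)$ of $z$ and of integral $\eps^d$.

If $z\in\Omega$ is at depth greater than a large multiple of $\eps$, then in both terms the coefficient of $D_{b_i}\bar v(z)=D_{b_i}v(z)$ is $\eps^d\big(\sum_\rho\rho^is_\rho(z)+O(\eps\|\nabla s\|_\infty)\big)$. All other $z$ that occur are within $O(\eps)$ of $\partial\Omega$. Their coefficients are $O(\eps^d\|s\|_\infty)$, and $D_{b_i}\bar v(z)$ is controlled by $Dv$ at nearby atoms, which belong to $\Gamma$ if $C_\Gamma$ is large. The second line follows in the same way by comparing the coefficients of $\bar v(z)$.
\end{proof}

\section{The elliptic estimate}\label{sec:ell}

In this section $B(x)$ and $\overline B(x)$, $x\in\Lambda$, are symmetric matrices on $(\R^d)^\cR$, bounded by $K$. We put $b(u,v)=(BDu,Dv)$ and assume that, for some $K_2,N\ge1$,
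\begin{equation}\label{gard}
b(v,v)\ge K_2^{-1}\|Dv\|^2-N^2\|v\|^2,\qquad|\overline B(x)-\overline B(x')|\le N|x-x'|.
\end{equation}
Implied constants may depend on $K_2$, but not on $N$.

\begin{prop}[Morrey estimate]\label{ell}
Let $0<\alpha<1$. There are $\eta>0$ and $C_*$, independent of $N$, and a constant $C_N$, with the following property. Suppose $\eps/\eta\le R\le1$ and
\[
\av{B-\overline B}_{x_0,r}\le\eta\quad\text{for all }x_0\in\Lambda,\ R\le r\le1 .
\]
If $b(u,\cdot)\prec(h,g)$, then
\begin{equation}\label{ellest}
|Du|_{\alpha,R}\le C_*\big(|h|_{\alpha,R}+|g|_{1+\alpha,R}\big)+C_N\|Du\| .
\end{equation}
\end{prop}

Apart from boundedness and \eqref{gard}, nothing is required of $B$ at scales below $R$. The proof uses two lemmas, in both of which $b(u,\cdot)\prec(h,g)$.

\begin{lem}[Caccioppoli inequality]\label{cacc}
There is $C$ such that, for $\eps\le r\le1/N$ and every $c\in\R^d$,
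\[
\av{Du}_r\lesssim r^{-1}\av{u-c}_{Cr}+\av{h}_{Cr}+r\av{g}_{Cr}.
\]
\end{lem}

\begin{proof}
We may take $c=0$. Choose a cutoff $0\le\psi\le1$ with $|\nabla\psi|\lesssim1/r$, supported in a ball of radius $O(r)$, and equal to one on all bonds issuing from $B(x_0,r)$. Let $\mathcal B$ be a concentric ball of radius $O(r)$ containing all bonds that meet the support of $\psi$. For $x\in\mathcal B$ let $e(x)$ be $r^{-1}$ times the maximum of $|u|$ over $x$ and its neighbors, and put $e=0$ elsewhere. The discrete product rule gives
\[
D(\psi u)=\psi Du+O(e),\qquad D(\psi^2u)=\psi^2Du+O\big((\psi+\eps/r)e\big),
\]
and $(\eps/r)|Du|\lesssim e$ on $\mathcal B$. Hence
\[
|b(\psi u,\psi u)-b(u,\psi^2u)|\lesssim(|D(\psi u)|+e,e),\qquad
|b(u,\psi^2u)|\lesssim(h\mathbf 1_{\mathcal B},|D(\psi u)|+e)+(rg,e).
\]
Also $N\|\psi u\|\le\|e\|$. Now apply \eqref{gard} to $\psi u$ and absorb $\|D(\psi u)\|$.
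\end{proof}

\begin{lem}[Decay]\label{decay}
There are $\theta,\eta\in(0,1)$, independent of $N$, such that if $\eps/r$, $Nr$ and $\av{B-\overline B}_{x_0,r}$ are all at most $\eta$, then
\begin{equation}\label{step}
\av{Du}_{x_0,\theta r}\le\tfrac12\theta^{-\alpha}\av{Du}_{x_0,r}+\eta^{-1}\big(\av{h}_{x_0,r}+r\av{g}_{x_0,r}\big).
\end{equation}
\end{lem}

\begin{proof}
\textbf{1. }Fix a small $\theta$; the implied constants below do not depend on it. Suppose the claim fails for $\eta=1/n$ for every $n$. We obtain a sequence of clusters, coefficients, balls and functions, whose index we mostly suppress. After normalization,
\[
\av{Du}_{\theta r}=1,\qquad\av{Du}_r\le2\theta^\alpha,\qquad\av{h}_r+r\av{g}_r+\av{B-\overline B}_r+\eps/r+Nr\to0 .
\]
By \eqref{loc} there is a fixed $c_0\in(0,\frac12)$ such that the functions
\[
U_n(\xi)=r^{-1}\big(\tilde u(x_0+r\xi)-c_n\big),
\]
with $c_n$ chosen to give mean zero on $B_0=B(0,c_0)$, satisfy $\|U_n\|_{H^1(B_0)}\lesssim\theta^\alpha$. Pass to a subsequence along which the following hold.
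\begin{itemize}
\item $U_n\to U$ weakly in $H^1(B_0)$ and strongly in $L^2(B_0)$.
\item $\overline B(x_0)\to B_\infty$.
\item The domains $\Omega_n=(\Omega-x_0)/r$ converge locally to $\Omega_\infty$, which is $\R^d$ or a half-space whose closure contains $0$.
\end{itemize}
Define $\mathbb A$ by $\mathbb AG:G'=B_\infty(G\iota)\cdot(G'\iota)$.

\textbf{2. }Let $\Phi\in C_c^\infty(B_0;\R^d)$ and $v(x)=r\Phi((x-x_0)/r)$. Then $Dv=(\nabla\Phi)\iota+O(\eps/r+\one)$. Thus $BDv$ differs from $s:=B_\infty((\nabla\Phi)\iota)$ by a function supported in $B(x_0,r)$ whose average $\av{\cdot}_r$ tends to zero. Lemma \ref{cons}, applied to $s$ and $u$, gives
\[
r^{-d}b(u,v)=\int_{\Omega_n}\mathbb A\nabla\Phi:\nabla U_n+o(1).
\]
The left side is $O(\av{h}_r+r\av{g}_r)=o(1)$. Hence
\begin{equation}\label{limit}
\int_{\Omega_\infty}\mathbb A\nabla U:\nabla\Phi=0 .
\end{equation}
Next insert $v$ in \eqref{gard} and pass to the limit in the Riemann sums. Since $Nr\to0$ and $\cR$ contains a basis,
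\begin{equation}\label{coerc}
\int_{\Omega_\infty}|\nabla\Phi|^2\lesssim\int_{\Omega_\infty}\mathbb A\nabla\Phi:\nabla\Phi .
\end{equation}

\textbf{3. }In \eqref{limit} and \eqref{coerc} the function $\Phi$ need not vanish on $\partial\Omega_\infty$. So $U$ solves a coercive Neumann problem with constant coefficients and flat boundary, and the usual regularity theory applies. Indeed, tangential derivatives are estimated by difference quotients using \eqref{coerc}. Normal derivatives are then read from the equation, because \eqref{coerc} implies the Legendre--Hadamard condition. We obtain $|\nabla U|\lesssim\theta^\alpha$ on $\Omega_\infty\cap\frac12B_0$.

\textbf{4. }Apply Lemma \ref{cacc} at the scale $\theta r$, with $c=c_n+rU(0)$. The terms in $h$ and $g$ tend to zero. The sum over atoms is bounded by an integral over cells lying within $O(\eps)$ of $\Omega$. For a fixed $C$ and $\theta$ small, the strong convergence of $U_n$ therefore gives
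\[
1\lesssim\theta^{-1-d/2}\|U-U(0)\|_{L^2(\Omega_\infty\cap B(0,C\theta))}\lesssim\theta^\alpha .
\]
This is false if $\theta$ was chosen small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ell}]
Let $R\le r'\le1$. If $r'\le\theta\eta/N$, apply \eqref{step} with $r=r'/\theta$ to get
\[
(r')^\alpha\av{Du}_{r'}\le\tfrac12|Du|_{\alpha,R}+\eta^{-1}\big(|h|_{\alpha,R}+|g|_{1+\alpha,R}\big).
\]
Otherwise the left side is at most $(\theta\eta/N)^{-d/2}\|Du\|$. Take the supremum and absorb the first term, which is finite.
\end{proof}

\section{Main result}\label{sec:main}

\begin{thm}\label{main}
Let $y$ be smooth and $K_1\ge1$. There are $\eps_0$ and $C$ with the following property. Let $\eps\le\eps_0$ and let $w$ solve \eqref{H} on $[0,T_\eps]\subset[0,T]$. Suppose that Assumption \ref{R} holds, that $y+w$ is $K_1$-stable at each time, and that \eqref{prep} holds at $t=0$. Then on $[0,T_\eps]$
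\begin{equation}\label{concl}
\cE\le C\eps^{1/2},\qquad|Dw_j|_{1/4}\le C\eps^{1/4},\qquad\|Dw_j\|_\infty\le C\qquad(j=0,1,2).
\end{equation}
\end{thm}

We work at scales above $R=J\eps$, where $J$ is a large constant, and set
\[
M_j(t)=R^{-1/4}|Dw_j(t)|_{1/4,R}.
\]
The theorem rests on the following a priori estimate, which is proved in section \ref{sec:unif}.

\begin{prop}\label{apriori}
Under the hypotheses of Theorem \ref{main} there are constants $\eta_1,J,C_2$, depending only on $y,T,K_1$ and the data of Assumption \ref{A}, such that $M_0(0)\le\eta_1/2$ and the following holds. For every $C_1$ there is $\eps_1(C_1)>0$ such that, if $\eps\le\eps_1$ and
\begin{equation}\label{boot}
\cE\le C_1\eps^{1/2},\qquad M_0\le\eta_1\qquad\text{on }[0,t_1]\subset[0,T_\eps],
\end{equation}
then $\cE\le C_2\eps^{1/2}$, $M_0\le\eta_1/2$ and $M_1+M_2\le C_2$ on $[0,t_1]$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
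Take $C_1=2\max(C_2,K_1)$, which is possible because $C_2$ does not depend on $C_1$. The inequalities \eqref{boot} hold strictly at $t=0$. By Proposition \ref{apriori} they hold strictly on any interval $[0,t_1]$ on which they hold at all. By continuity they hold on $[0,T_\eps]$. The bounds on $M_0,M_1,M_2$ give the rest of \eqref{concl}, by \eqref{basic}.
\end{proof}

\section{Uniform estimates for the coupled problems}\label{sec:unif}

We prove Proposition \ref{apriori}. In this section implied constants may depend on $y,T,K_1$, but never on $C_1$. They are also independent of $J$ until $J$ has been fixed.

\begin{lem}[Commutators]\label{comm}
We have $|N_1|\lesssim|Dw|$. If $\|Dw_1\|_\infty\lesssim1$, then $|N_2|\lesssim|Dw|+|Dw_1|$ and $|\partial_tB|\lesssim1$. If also $\|Dw_2\|_\infty\lesssim1$, then
\[
|N_4|\lesssim\sum_{i\le3}|Dw_i|,\qquad|\partial_tN_4|\lesssim\sum_{i\le4}|Dw_i| .
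\]
\end{lem}

\begin{proof}
Expand $N_j$, $j\le5$, by the chain rule. The terms that contain no time derivative of $w$ occur in differences $V_x^{(k)}(Dy+Dw)-V_x^{(k)}(Dy)$, applied to bounded arguments. They are $O(|Dw|)$.

Every other term is a bounded coefficient times a product $Dw_{i_1}\cdots Dw_{i_p}$, with $1\le i_\nu<j$ and $\sum i_\nu\le j$. At most one factor has index $3$ or more. Finally, $\partial_tN_4=N_5-(\partial_tB)Dw_4$.
\end{proof}

\subsection{Elliptic estimates}

\textbf{1. }Let $\overline B=V''((\nabla y)\iota)$. The conditions \eqref{gard} hold with $K_2=K_1$ and a fixed $N$, and $|B-\overline B|\lesssim|Dw|+\one+\eps$. For $r\ge R$ it follows that
\[
\av{B-\overline B}_{r}\lesssim M_0+J^{-1/2}+\eps .
\]
Fix $\eta_1$ so small that, under \eqref{boot}, Proposition \ref{ell} applies with $\alpha=\frac14$ for all large $J$ and small $\eps$.

\textbf{2. }By \eqref{Hj},
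\[
b(w_j,\cdot)\prec\big(\mu+|N_j|,\ \mu+|w_{j+2}|\big).
\]
By \eqref{basic} we have $R^{-1/4}|\mu|_{1/4,R}\lesssim J^{-1/2}$. For $j=1,2$, \eqref{basic}, \eqref{sob} and \eqref{boot} give
\[
|\mu|_{5/4,R}+|w_{j+2}|_{5/4,R}+\|Dw_j\|\lesssim(1+C_1)\eps^{1/2}.
\]
Take $\eps$ so small that $(1+C_1)\eps^{1/4}\le J^{-1/2}$. Then \eqref{ellest} yields
\begin{equation}\label{Mj}
M_j\lesssim R^{-1/4}|N_j|_{1/4,R}+J^{-1/2},\qquad j=1,2 .
\end{equation}
The constant $C_1$ no longer appears.

\textbf{3. }For $j=1$, Lemma \ref{comm} and \eqref{Mj} give $M_1\lesssim M_0+J^{-1/2}$. By \eqref{prep}, $M_0(0)\le K_1J^{-1/4}$. Since $M_0(t)\le M_0(0)+\int_0^tM_1$, Gronwall's inequality gives
\[
M_0+M_1\lesssim J^{-1/4}\quad\text{on }[0,t_1].
\]
We now fix $J$ so large that $M_0\le\eta_1/2$. By \eqref{basic}, $\|Dw_1\|_\infty\lesssim1$. Lemma \ref{comm} and \eqref{Mj} then give $M_2\lesssim1$, and hence $\|Dw_2\|_\infty\lesssim1$. All the conclusions of Lemma \ref{comm} are now available.

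\subsection{The hyperbolic estimate}

Take $j=4$ and $v=w_5$ in \eqref{Hj}. The function
\[
\mathcal H=\tfrac12\|w_5\|^2+\tfrac12(BDw_4,Dw_4)+(N_4,Dw_4)-(\partial_t^4\ell)w_4
\]
satisfies
\[
\mathcal H'=\tfrac12((\partial_tB)Dw_4,Dw_4)+(\partial_tN_4,Dw_4)-(\partial_t^5\ell)w_4 .
\]
Since $\|\mu\|\lesssim\eps^{1/2}$, Lemma \ref{comm} gives $|\mathcal H'|\lesssim\cE^2+\eps$ and $|\mathcal H(0)|\lesssim\eps$.

The lower-order part $\cE_0=\sum_{j\le3}\|w_j\|_1+\|w_4\|$ of the energy satisfies $\cE_0(t)\lesssim\eps^{1/2}+\int_0^t\cE$. Using \eqref{stable} and $\|N_4\|\lesssim\cE_0$, we find for a suitable constant $C$ that
\[
\cE(t)^2\lesssim\mathcal H(t)+C\big(\cE_0(t)^2+\eps\big)\lesssim\eps+\int_0^t\cE^2 .
\]
Gronwall's inequality gives $\cE\le C_2\eps^{1/2}$ with $C_2$ independent of $C_1$. This proves Proposition \ref{apriori}, and with it Theorem \ref{main}. \qed

\part{Approximate solutions for the free crystal}\label{p3}

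In this part $y$ is a smooth solution of \eqref{C}. Constants written $C$, or implied by $O(\cdot)$, may depend on $y$ and $f$. Constants written $C_0$, or implied by $\lesssim$, do not. The \emph{residual} of a motion $z(t)$ of the atoms is the functional
\[
\operatorname{Res}(z)v=(\partial_t^2z-f,v)+(V_x'(Dz),Dv).
\]
Thus \eqref{N} says that $\operatorname{Res}(y^\eps)=0$. We put $F=\nabla y$. By \eqref{C},
\begin{equation}\label{weak}
\int_\Omega(\partial_t^2y-f)\cdot\tilde v+\int_\Omega DW(F):\nabla\tilde v=0 .
\end{equation}
This is the only place where the traction-free condition is used.

\section{The Cauchy--Born approximation}

\begin{lem}\label{res0}
For $j\le5$ we have $\partial_t^j\operatorname{Res}(y)\prec\big(C(\one+\eps),\,C(\one+\eps)\big)$.
\end{lem}

\begin{proof}
Put $s=V'(F\iota)$, so that $\sum_\rho s_\rho\otimes\rho=DW(F)$. Then $V_x'(Dy)-s$ and its time derivatives are $O(\one+\eps)$. Subtract \eqref{weak} from $\operatorname{Res}(y)v$, and apply Lemma \ref{cons} to $\partial_t^js$ and $\partial_t^j(\partial_t^2y-f)$.
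\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{1. }The error $w=y^\eps-y$ solves \eqref{H} with $\ell=-\operatorname{Res}(y)$. Lemma \ref{res0} gives Assumption \ref{R}, after enlarging $K_1$. Part (a) follows from Theorem \ref{main}.

\textbf{2. }For part (b) we use the relative energy method \cite{Da}. Put $\zeta=z-y^\eps$ and
\[
\mathcal K=\tfrac12\|\partial_t\zeta\|^2+E(z)-E(y^\eps)-E'(y^\eps)\zeta .
\]
By \eqref{N} and part (a),
\[
\mathcal K'=\big[E'(z)-E'(y^\eps)-E''(y^\eps)\zeta\big]\partial_ty^\eps=O(\|D\zeta\|^2).
\]
There is $\kappa>0$ such that, while $\|D\zeta\|_\infty\le\kappa$, all configurations on the segment from $y^\eps$ to $z$ are $2K_1$-stable. During that time $\mathcal K+2K_1\|\zeta\|^2$ is comparable to $q^2$, so Gronwall's inequality gives $q(t)\le Cq(0)$. It follows that $\|D\zeta\|_\infty\le\eps^{-d/2}q(t)\le Cc$, which is less than $\kappa$ if $c$ is small. A continuity argument finishes the proof.
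\end{proof}

\section{The relaxed approximation}

From now on Assumption \ref{B} and the hypotheses of Theorem \ref{T2} hold. For $\delta_0$ small, $Q$ is smooth near $[-t_0,T]\times\overline\Omega$, and $|F-Q|\le\delta+C\eps$ within $O(\eps)$ of $\Omega$. Set
\[
m=|Du_*|+\one,\qquad\text{so that}\quad|m|_{1/2}\lesssim\eps^{1/2},\quad\|m\|_\infty\lesssim1 .
\]

The residual in Lemma \ref{res0} is not small near the surface, even for a crystal at rest. We improve it by transporting the relaxed state with the continuum motion:
\[
y_a(t,x)=y(t,y_*(x)).
\]
Since $\|u_*\|_\infty\le K\eps^{1/2}$ and $Dy_*$ is bounded,
\begin{equation}\label{ya}
\partial_t^j(y_a-y)=O(\eps^{1/2}),\qquad\partial_t^j(Dy_a-FDy_*)=O(\eps^{1/2})\qquad\text{for every }j.
\end{equation}

\begin{prop}\label{resa}
Let $\mu_a=C(m+\eps^{1/2})$ with $C$ large. Then $\partial_t^j\operatorname{Res}(y_a)\prec(\mu_a,\mu_a)$ for $j\le5$, and
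\begin{equation}\label{small}
\operatorname{Res}(y_a)\prec\big(C_0\delta m+C\eps^{1/2},\ \mu_a\big).
\end{equation}
\end{prop}

\begin{proof}
\textbf{1. }By \eqref{ya} we may replace $\partial_t^2y_a$ by $\partial_t^2y$, and $V_x'(Dy_a)$ by $V_x'(FDy_*)$. The errors and their time derivatives are $O(\eps^{1/2})$. Let $\sigma=V_x'(Dy_*)$ be the bond forces in the relaxed state. Frame indifference gives $V_x'(QDy_*)=Q\sigma$. Write
\[
V_x'(FDy_*)=Q\sigma+s+e,\qquad s=V'(F\iota)-V'(Q\iota),
\]
which defines $e$.

\textbf{2. }On $\Gamma$ we have $|e|\lesssim|F-Q|$. Off $\Gamma$ we have $e=G(\iota+Du_*)-G(\iota)$, where $G(g)=V'(Fg)-V'(Qg)$. On bounded sets the Lipschitz constant of $G$ is $\lesssim|F-Q|$. Hence $|e|\le C_0\delta m+C\eps$. In the same way $\partial_t^je=O(m)$.

\textbf{3. }Since $DW(Q)=QDW(I)=0$, we have $\sum_\rho s_\rho\otimes\rho=DW(F)$. Also $|s|\lesssim|F-Q|$. By \eqref{weak} and Lemma \ref{cons}, the functional $v\mapsto(\partial_t^2y-f,v)+(s,Dv)$ satisfies the asserted bounds.

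\textbf{4. }It remains to treat $(Q\sigma,Dv)$. On each bond,
\[
D_\rho({}^tQv)={}^tQD_\rho v+(D_\rho{}^tQ)(v+\eps D_\rho v).
\]
Moreover $(\sigma,D({}^tQv))=0$, because $y_*$ is an equilibrium. Therefore
\[
(Q\sigma,Dv)=-\eps^d\sum_{x}\sum_{\rho}(D_\rho Q)\sigma_\rho\cdot(v+\eps D_\rho v).
\]
The coefficient of $Dv$ is $O(\eps)$. Up to $O(m+\eps)$, the coefficient of $v$ is the negative of
\[
\sum_\rho(\rho\cdot\nabla Q)\,V'(\iota)_\rho=\sum_k(\partial_kQ)\,DW(I)e_k=0,
\]
where $e_1,\dots,e_d$ is the standard basis. The same computation applies with $\partial_t^jQ$ in place of $Q$.
\end{proof}

\section{Final steps}

The following consequence of Proposition \ref{ell} reaches down to the lattice scale. It is important that its leading constant does not depend on the derivatives of the rotation field.

\begin{cor}\label{pert}
Suppose Assumptions \ref{A} and \ref{B} hold, and let $0<\alpha\le\frac12$. There are $\kappa_0,C_0>0$, depending only on $\alpha,\Omega,L,\cR,K$, with the following property. Let $Q:\Lambda\to SO(d)$ have Lipschitz constant $N\ge1$, and let $B$ be symmetric with $|B-V_x''(QDy_*)|\le\kappa_0$. Then $b(u,v)=(BDu,Dv)$ satisfies
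\[
b(v,v)\ge C_0^{-1}\|Dv\|^2-C_0N^2\|v\|^2,
\]
and $b(u,\cdot)\prec(h,g)$ implies
\begin{equation}\label{pertest}
|Du|_\alpha\le C_0\big(|h|_\alpha+|g|_{1+\alpha}\big)+C_N\|Du\| .
\end{equation}
\end{cor}

\begin{proof}
First let $B=V_x''(QDy_*)$. By frame indifference, $b(v,v)=(V_x''(Dy_*)\,{}^tQDv,{}^tQDv)$. Also $\|{}^tQDv-D({}^tQv)\|\lesssim N\|v\|$. So the first claim follows from the stability of $y_*$, applied to ${}^tQv$.

Take $\overline B=V''(Q\iota)$. Then $|B-\overline B|\lesssim m$, and so $\av{B-\overline B}_r\lesssim(\eps/r)^{1/2}$. Hence Proposition \ref{ell} applies with $R=J\eps$ for some $J$ independent of $N$. Together with \eqref{basic} this gives \eqref{pertest}.

A change of $B$ by at most $\kappa_0$ changes $b(v,v)$ by at most $\kappa_0\|Dv\|^2$, and adds $\kappa_0|Du|$ to $h$. Both terms are absorbed if $\kappa_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
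\textbf{1. Preparation of the data. }Let $0\le\chi\le1$ be smooth, with $\chi=1$ near $t=-t_0$ and $\chi=0$ for $t\ge0$. Let $y^\eps$ solve
\begin{equation}\label{mod}
\operatorname{Res}(y^\eps)=\chi(t)\operatorname{Res}(y_a),\qquad(y^\eps,\partial_ty^\eps)=(y_a,\partial_ty_a)\ \text{ at }t=-t_0 .
\end{equation}
This is a globally Lipschitz system of ordinary differential equations, so it is solvable on $[-t_0,T]$. For $t\ge0$ it is \eqref{N}. Near $t=-t_0$ we have $y^\eps=y_a$, by uniqueness.

The function $w=y^\eps-y$ solves \eqref{H} with $\ell=\chi\operatorname{Res}(y_a)-\operatorname{Res}(y)$. By Lemma \ref{res0} and Proposition \ref{resa}, this $\ell$ satisfies Assumption \ref{R}. By \eqref{ya}, $D\partial_t^j(y_a-y)=O(m+\eps^{1/2})$, so \eqref{prep} holds at $t=-t_0$.

\textbf{2. Induction hypothesis. }Put $\zeta=y^\eps-y_a$, and let $\kappa_0$ be given by Corollary \ref{pert} with $\alpha=\frac14$. By \eqref{ya}, $|Dy_a-QDy_*|\le C_0\delta+C\eps^{1/2}$. Hence we can choose $\kappa_1$ and $\delta_0$, independent of $y$, such that for small $\eps$ the bound $\|D\zeta\|_\infty\le\kappa_1$ implies
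\begin{equation}\label{near}
|V_x''(Dy_a+\tau D\zeta)-V_x''(QDy_*)|\le\kappa_0,\qquad0\le\tau\le1 .
\end{equation}
Let $[-t_0,T_\eps]\subset[-t_0,T]$ be the maximal interval on which $\|D\zeta\|_\infty\le\kappa_1$. On it $y^\eps$ is stable, uniformly in $\eps$, by Corollary \ref{pert}. Theorem \ref{main}, with initial time $-t_0$, gives \eqref{concl} on this interval. In particular
\begin{equation}\label{zeta}
\|\zeta\|_1+\|\partial_t^2\zeta\|_1\le C\eps^{1/2}.
\end{equation}

\textbf{3. Improvement. }Let $B=\int_0^1V_x''(Dy_a+\tau D\zeta)\,d\tau$. By \eqref{mod},
\[
(BD\zeta,Dv)=(\chi-1)\operatorname{Res}(y_a)v-(\partial_t^2\zeta,v).
\]
By \eqref{near} we may apply \eqref{pertest}. Using \eqref{small}, \eqref{zeta}, \eqref{basic} and \eqref{sob}, we get
\[
|D\zeta|_{1/4}\le C_0\delta\eps^{1/4}+C\eps^{1/2},\qquad\text{hence}\qquad\|D\zeta\|_\infty\le C_0\delta+C\eps^{1/4}.
\]
Here $C_0$ is independent of $y$. After reducing $\delta_0$, the last bound is at most $\kappa_1/2$ for small $\eps$. Thus $T_\eps=T$.

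The bounds \eqref{concl} at $t=0$ give \eqref{prep}, and on $[0,T]$ they give \eqref{conv}. The estimate for $Dy^\eps-QDy_*$ follows from that for $D\zeta$ and from \eqref{ya}.

\textbf{4. }Suppose $y=\id$ and $f=0$ for $t\le0$, the extensions to $\R^d$ being chosen with the same property. Then $y_a=y_*$ and $\operatorname{Res}(y_a)=0$ for $t\le0$. So $y^\eps=y_*$ for $t\le0$.
\end{proof}

\part{Relaxed states of close-packed clusters}\label{p4}

\section{Existence and stability of the relaxed state}

We prove Theorem \ref{T3}. Constants may now depend on $\phi_1$ and $\phi_2$, but not on small $\lambda$. The passage from rigidity of single cells to a global inequality in step 3 is in the spirit of \cite{FT,Sc}.

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{1. Geometry. }Assumptions \ref{A}(a) and (c) are clear. Call a tile \emph{selected} if it meets $\Omega$; its interior then meets $\Omega$ as well. Two points of $\Omega$ can be joined in $\Omega$ by a path of length at most a constant times their distance. We may perturb the path so that it avoids the skeleton of codimension two of the tiling. It follows that two selected tiles at distance $r$ are joined by a chain of $O(1+r/\eps)$ selected tiles, in which consecutive tiles share a face. This gives Assumption \ref{A}(b), with chains made of edges of selected tiles.

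\textbf{2. The bulk stress. }Put $\phi=\phi_1+\lambda\phi_2$ and
\[
s_\rho=\tfrac12a\,\phi'(a|\rho|)\,\rho/|\rho| .
\]
The matrix $DW(I)=\sum_\rho s_\rho\otimes\rho$ is scalar, by the symmetry of the lattice. Its trace vanishes at $(a,\lambda)=(1,0)$, and has positive $a$-derivative there. The implicit function theorem gives $a=1+O(\lambda)$ with $DW(I)=0$. So Assumption \ref{B}(a) holds, and $s=O(\lambda)$.

Write $E_\lambda$ for the energy. Then $E_\lambda'(\id)v=(s,Dv)$, and Lemma \ref{cons} gives
\begin{equation}\label{force}
E_\lambda'(\id)\prec(C|\lambda|\one,0).
\end{equation}

\textbf{3. Korn's inequality. }Let $b_0=E_0''(\id)$. The quantity $b_0(v,v)$ is a positive multiple of the sum of $\eps^d(\rho\cdot D_\rho v)^2$ over nearest-neighbor bonds. For a selected tile $\tau$, let $e_\tau^2$ be the sum of $(\rho\cdot D_\rho v)^2$ over its edges. Thus $\eps^d\sum_\tau e_\tau^2\lesssim b_0(v,v)$.

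Cut each octahedron into four tetrahedra, and let $\hat v$ be the piecewise affine interpolant of $v$ on the selected tiles. Each tile is an infinitesimally rigid framework. For simplices this is elementary, and for the octahedron it is a case of Dehn's theorem that convex polyhedra with triangular faces are infinitesimally rigid \cite{De}. Hence there are skew matrices $A_\tau$ with $|\nabla\hat v-A_\tau|\lesssim e_\tau$ on $\tau$. A skew matrix is determined by its restriction to a hyperplane, so $|A_\tau-A_{\tau'}|\lesssim e_\tau+e_{\tau'}$ when $\tau$ and $\tau'$ share a face.

Korn's inequality on $\Omega$ now gives a skew matrix $A$ with
\[
\eps^d\sum_{\tau\subset\Omega}|A_\tau-A|^2\lesssim b_0(v,v).
\]
Every other selected tile is joined by a chain of bounded length to a tile contained in $\Omega$. So the same bound holds for the sum over all selected tiles. By step 1 it follows that $\|D(v-Ax)\|^2\lesssim b_0(v,v)$.

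Let $\cP$ be the space of infinitesimal rigid motions $c+Ax$, and let $P$ be the orthogonal projection onto $\cP$ for $(\cdot,\cdot)$. We have $\|Pv\|_\infty+\|DPv\|_\infty\lesssim(1,|v|)$. With Poincar\'e's inequality from Lemma \ref{interp} we conclude that
\begin{equation}\label{korn}
\|v-Pv\|_1^2\lesssim b_0(v,v).
\end{equation}
In particular, Assumption \ref{B} holds for $\lambda=0$ with $y_*=\id$.

\textbf{4. The linear problem. }Let $\ell\prec(h,0)$. By \eqref{korn} there is a unique $u=\mathcal S\ell\in\cP^\perp$ with $b_0(u,v)=\ell v$ for all $v\in\cP^\perp$, and $\|u\|_1\lesssim\|h\|$. Since $b_0$ vanishes on $\cP$, we have $b_0(u,v)=\ell(v-Pv)$ for every $v$. Thus $b_0(u,\cdot)\prec(h,C\|h\|)$. Corollary \ref{pert}, applied to the crystal with $\lambda=0$ and with $Q=I$ and $\alpha=\frac12$, gives
\begin{equation}\label{Sest}
|D\mathcal S\ell|_{1/2}\lesssim|h|_{1/2}.
\end{equation}

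\textbf{5. The fixed point. }Put $\mathcal G(u)=E_\lambda'(\id+u)-b_0(u,\cdot)$. Then
\[
\mathcal G(u)-\mathcal G(u')\prec\Big(C\big(|\lambda|+\|Du\|_\infty+\|Du'\|_\infty\big)|D(u-u')|,\ 0\Big).
\]
Consider the ball $\{u\in\cP^\perp:|Du|_{1/2}\le C'|\lambda|\eps^{1/2}\}$. On it $\|Du\|_\infty\le C'|\lambda|$, by \eqref{basic}. By \eqref{force} and \eqref{Sest}, the map $u\mapsto-\mathcal S\mathcal G(u)$ is a contraction of this ball if $C'$ is large and $\lambda_0$ is small, both independently of $\eps$.

Let $u_*$ be the fixed point and $y_*=\id+u_*$. By \eqref{sob}, $\|u_*\|_\infty\lesssim\eps^{1/2}$. The coefficients of $E_\lambda''(y_*)$ differ from those of $b_0$ by $O(\lambda)$. So \eqref{korn} shows that $y_*$ is uniformly stable if $\lambda_0$ is small.

\textbf{6. Equilibrium. }By construction $E_\lambda'(y_*)$ vanishes on $\cP^\perp$. Hence $E_\lambda'(y_*)=(p,\cdot)$ for some $p=c+Ax\in\cP$. The energy is invariant under rigid motions, so $E_\lambda'(y_*)$ vanishes on $c+Ay_*=p+Au_*$. Therefore
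\[
\|p\|^2=-(p,Au_*)\lesssim\eps^{1/2}\|p\|^2 .
\]
For small $\eps$ this forces $p=0$, which completes the verification of Assumption \ref{B}.
\end{proof}\end{document}
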